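# The middle Lyapunov exponent and Lagrangian irreversibility for the 3D stochastic Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the middle Lyapunov exponent of the particle flow of a randomly stirred fluid on $\mathbb T^3$. This exponent vanishes for time-reversible velocity fields and is positive in simulations of turbulence. For forcing that is isotropic up to small lattice corrections, we prove that its mean is positive for every stationary weak solution of the Navier–Stokes equations at small Reynolds number, and we compute its leading order. A suitable anisotropic forcing reverses the sign. For power-law forcing and an arbitrarily weak hyperviscosity of high order, we prove that the exponent is real analytic in the viscosity and has only finitely many zeros. The flow is therefore hyperbolic at every other viscosity, however small. The proofs combine a fourth-order expansion of two projective processes with controllability and a spectral gap.

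## 1. Introduction and outline

This paper concerns the volume-preserving random flow $\phi^t:\mathbb T^3\to\mathbb T^3$ given by
$$\frac{d}{dt}\phi^t(x)=u_t(\phi^t(x)),\qquad \phi^0(x)=x,\tag{1.1}$$
where the velocity is a statistically stationary solution of
$$\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u+Q\dot W,\qquad \nabla\cdot u=0.\tag{1.2}$$
The gradient of the flow has Lyapunov exponents $\lambda_1\ge\lambda_2\ge\lambda_3$, whose sum is zero. The sign of $\lambda_2$ decides whether a small fluid element is stretched in two directions or in only one.

The expectation that Navier–Stokes dynamics selects two stretching directions goes back to Batchelor and Townsend [BT] and Betchov [Be]. Simulations give $\lambda_2\approx\lambda_1/4$ [GP, FFKM]. Reversing time changes the sign of $\lambda_2$, so this exponent is zero in reversible models, such as isotropic Brownian flows [LJ, BH] and the stochastic Stokes equations. A nonzero value must come from the nonlinearity in (1.2).

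Our aim is to derive such a value from the equations. We determine the sign of $\lambda_2$ at small Reynolds number, and we exclude $\lambda_2=0$ at all but finitely many Reynolds numbers for a hyperviscous regularization. As far as we know, it had not been proved that $\lambda_2\ne0$ for any of these models at any viscosity.

### 1.1 Setup and assumptions

**Probabilistic framework.** Give $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ its normalized Lebesgue measure. Let $H$ be the space of mean-zero, divergence-free $L^2$ vector fields, and let $W$ be a cylindrical Wiener process on $H$. The operator $Q$ is a Fourier multiplier with symbol $q_k=q_{-k}\ge0$, $k\in\mathbb Z^3\setminus\{0\}$.

**Assumption 1** (Regularity and nondegeneracy). We have $\sum_k|k|^{14}q_k^2<\infty$, and the vectors $k$ with $q_k\neq0$ span $\mathbb R^3$.

No forcing on a torus is exactly isotropic. We measure the defect by
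$$w_k=\frac{q_k^2}{|k|^2},\qquad \alpha=\max_{|y|=1}\left|\frac{\sum_kw_k|k|^{-4}(k\cdot y)^4}{\sum_kw_k}-\frac15\right|.$$
We call $q$ *cubic* if it is invariant under permutations and sign changes of the coordinates of $k$.

**Assumption 2** (Isotropy up to lattice corrections). The symbol $q$ is cubic and $\alpha\le\alpha_*$, where $\alpha_*>0$ is the absolute constant of Proposition 2.2.

By convergence of Riemann sums, Assumption 2 holds for $q_k=\psi(|k|/L)$ when $L$ is large and $\psi\ge0$ is any nonzero function in $C_c^\infty(0,\infty)$. This is isotropic stirring in a large box. It also holds for $q_k=(L+|k|)^{-s}$ with $s>17/2$ and $L$ large.

**Fluid models.** Let $B(u,v)$ be the Leray projection of $u\cdot\nabla v$. We consider
$$du+(A_\nu u+B(u,u))\,dt=Q\,dW,\qquad A_\nu=\nu(-\Delta)+\eta(-\Delta)^\gamma.\tag{1.3}$$

**System 1** (Navier–Stokes). Here $\eta=0$ and $\nu>0$.

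**System 2** (Hyperviscous Navier–Stokes). Here $\eta>0$ is arbitrary and fixed, and $\nu\ge0$. We require $q_k\asymp|k|^{-s}$ for all $k$, with $s>17/2$ and $\gamma\ge s+3$.

**Stationary solutions and their exponents.** A *stationary solution* is an adapted, stationary, weakly continuous process in $H$, defined on some filtered space carrying $W$, which satisfies (1.3) against trigonometric polynomials and obeys
$$\mathbf E\langle A_\nu u_t,u_t\rangle\le\tfrac12\operatorname{tr}Q^2.\tag{1.4}$$
Such solutions exist as limits of Galerkin approximations [FG]. We assume no uniqueness, Markov property or further regularity.

Since $u\in L^2_{\rm loc}H^1$, equation (1.1) has a unique measure-preserving DiPerna–Lions flow [DL]. It is the limit of the flows of spatial mollifications of $u$, so it is adapted. Take $x$ uniform on $\mathbb T^3$ and independent of $(u,W)$, and include this choice in $\mathbf P$ and $\mathbf E$. Set $x_t=\phi^t(x)$ and
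$$\dot M_t=\nabla u_t(x_t)M_t,\qquad M_0=I.$$
Then $M_t\in SL_3(\mathbb R)$ is the derivative of the flow, in the sense of [LBL] if $u$ is not smooth. Since $\mathbf E|\nabla u_t(x_t)|<\infty$, the subadditive ergodic theorem gives limits
$$\lambda_i=\lim_{t\to\infty}t^{-1}\log\sigma_i(M_t)$$
almost surely and in $L^1$. Here $\sigma_i$ are the singular values. The $\lambda_i$ may be random.

### 1.2 Statement and discussion of results

For fixed $Q$ the Reynolds number is proportional to $\nu^{-3/2}$.

**Theorem 1.1** (Positive middle exponent). *Consider System 1 under Assumptions 1 and 2. There are constants $\Lambda,\Gamma,C,\nu_0>0$, depending only on $q$, such that for $\nu\ge\nu_0$ every stationary solution satisfies*
$$\mathbf E|\lambda_1-\Lambda\nu^{-2}|\le C\nu^{-5},\qquad \mathbf E|\lambda_2-\Gamma\nu^{-5}|\le C\nu^{-13/2}.\tag{1.5}$$
*In particular, for large $\nu$ we have $\mathbf E\lambda_2>0$, and $\lambda_1>\lambda_2>0>\lambda_3$ with probability $1-O(\nu^{-3/2})$.*

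For nonparallel vectors $p,p'$ making an angle $\theta$, put
$$K(p,p')=\frac{(|p|^2+|p'|^2)\sin^2\theta\,(1-2\cos^2\theta)}{|p+p'|^2\,|p-p'|^2}.$$
For parallel vectors put $K=0$.

**Theorem 1.2** (Explicit constants and failure of universality). *Consider System 1 under Assumption 1, with $\alpha=0$ but $q$ not necessarily cubic. Then (1.5) holds with*
$$\Lambda=\frac15\sum_kw_k,\qquad \Gamma=\frac3{35}\sum_{p,p'}w_pw_{p'}K(p,p').\tag{1.6}$$
*There is a finitely supported $q$ with $\alpha=0$ and $\Gamma<0$.*

For example, $q_k=|k|^2\mathbf 1_{\{|k|^2\le2\}}$ has $\alpha=0$, $\Lambda=6$ and $\Gamma=348/35$.

**Theorem 1.3** (Hyperbolicity at all but finitely many viscosities). *Consider System 2 under Assumption 2. For every initial velocity in $H$ and every $x$, the exponents exist and almost surely equal deterministic constants $\lambda_i(\nu)$. These are real analytic on $[0,\infty)$. The function $\lambda_2$ is positive for large $\nu$ and has finitely many zeros. At every other $\nu\ge0$, all three exponents are nonzero.*

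**Remark 1.4.** Material lines grow at rate $\lambda_1$, while material areas and gradients of an advected scalar grow at rate $-\lambda_3=\lambda_1+\lambda_2$. Theorems 1.1 and 1.3 therefore separate these two rates.

**Remark 1.5** (Earlier work). Bedrossian, Blumenthal and Punshon-Smith [BBPS] proved $\lambda_1>0$ for the 2D equations and for Galerkin and hyperviscous versions of the 3D equations. See [CR, CZ] for more degenerate noise in 2D, and [LLZ] for quantitative bounds for volume-preserving SDEs. Criteria of Furstenberg type separate $\lambda_1$ from $\lambda_3$. They apply equally to reversible flows, so they cannot detect $\lambda_2$. The middle exponent is also absent from second-order expansions near isometries, such as that of [DK].

Balkovsky and Fouxon [BF] gave a formal expression for $\lambda_2$ when a prescribed velocity gradient has short correlation time, and observed that its sign is arbitrary at that level of generality. Here the statistics are generated by (1.2), and we find the sign that results.

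**Remark 1.6** (Limitations). We do not determine the sign of $\lambda_2$ at large Reynolds number. For System 1 we do not exclude an exceptional set of small probability. Theorem 1.3 uses the high order of the hyperviscosity.

## 2. Outline of the proofs

The proofs have three parts: an expansion in the Reynolds number, a determination of the sign of its first nonzero coefficient, and analytic continuation in $\nu$.

### 2.1 Rescaling and the two projective processes

Replacing $u_t$ by $\nu^{1/2}u_{t/\nu}$ gives
$$du+(Au+\epsilon B(u,u))\,dt=Q\,dW,\qquad \dot x_t=\epsilon u_t(x_t),\qquad \epsilon=\nu^{-3/2}.\tag{2.1}$$
The operator $A$ has symbol $a_k=|k|^2+(\eta/\nu)|k|^{2\gamma}$. The original exponents are $\nu$ times those of (2.1). We use these units in Propositions 2.1–2.2 and Sections 4–5.

As in [BBPS], we follow the action on directions of both $M^+=M$ and $M^-=M^{-\top}$. Their top exponents are $\lambda_+=\lambda_1$ and $\lambda_-=-\lambda_3$, so that $\lambda_2=\lambda_--\lambda_+$.

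Let $\mathfrak g$ be the space of traceless $3\times3$ matrices. For $X\in\mathfrak g$ put $X^+=X$ and $X^-=-X^\top$. For either sign, set
$$D_Xf(y)=\nabla f(y)\cdot X^\pm y,\qquad D_{X_1\otimes\cdots\otimes X_n}=D_{X_1}\cdots D_{X_n},$$
and extend linearly to all tensors over $\mathfrak g$. We identify functions on $S^2$ with $0$-homogeneous functions on $\mathbb R^3\setminus\{0\}$. The function $D_X\log|y|$ is of this type.

Call $\mathbf b=\frac12\sum_iX_i^{\otimes2}$ *elliptic* if $D_{\mathbf b}$ is elliptic on $S^2$ for both signs. Then $D_{\mathbf b}$ has a unique invariant probability measure $\mu_\pm$ on $S^2$. By the Fredholm alternative there is $f_\pm=\log|y|+\varphi_\pm$, with $\varphi_\pm\in C^\infty(S^2)$, such that $D_{\mathbf b}f_\pm$ is constant. For a tensor $\mathbf t$ with no term of degree zero, define
$$\ell_\pm(\mathbf t)=\int D_{\mathbf t}f_\pm\,d\mu_\pm,\qquad \Theta_{\mathbf b}(\mathbf t)=\ell_-(\mathbf t)-\ell_+(\mathbf t),\qquad \Lambda(\mathbf b)=\ell_+(\mathbf b).$$
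By elliptic regularity, $\varphi_\pm$ (normalized to have mean zero), $\mu_\pm$ and $\ell_\pm$ depend continuously on $\mathbf b$. They are unchanged when $\mathbf b$ is multiplied by a positive constant.

### 2.2 Expansion of the exponents

Put $c_k=q_k^2/a_k^2$ and define
$$\mathbf b=\frac12\sum_kc_k\sum_{e\perp k}(ek^\top)^{\otimes2},\tag{2.2}$$
$$\mathbf s=-\sum_{k=p+p'\ne0}c_pc_{p'}\sum_{e\perp p,\ e'\perp p'}\frac{e\cdot k}{a_k}\,(ep^\top)\odot(e'p'^\top)\odot(P_ke'k^\top).\tag{2.3}$$
A sum over $e\perp k$ runs over an orthonormal basis of $k^\perp$, and $P_k$ is the orthogonal projection onto $k^\perp$. The symbol $\odot$ denotes the tensor product averaged over permutations. Both series converge absolutely, and $\mathbf b$ is elliptic by Lemma 3.1.

**Proposition 2.1.** *Let Assumption 1 hold. Suppose that $q$ is cubic, or that $\eta=\alpha=0$. For all large $\nu$, every stationary solution of (2.1) satisfies*
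$$\mathbf E|\lambda_1-\epsilon^2\Lambda(\mathbf b)|\le C\epsilon^4,\qquad \mathbf E|\lambda_2-\epsilon^4\Theta_{\mathbf b}(\mathbf s)|\le C\epsilon^5,$$
*where $C$ depends only on $q,\eta,\gamma$.*

This is proved in Section 4 by the method of perturbed test functions, used for Lyapunov exponents in [APW]. A weak solution is too rough to be inserted into the test functions. We evaluate them on a smooth companion process instead, while the particle continues to follow the weak solution.

### 2.3 The sign

Let $\sigma$ be the uniform probability measure on $S^2$, and set
$$\mathbf b_*=\frac12\int\sum_{e\perp n}(en^\top)^{\otimes2}\,d\sigma(n).$$
Suppose $\eta=0$. The entries of $\mathbf b$ are $\frac12\sum_kw_k(\delta_{il}-n_in_l)n_jn_m$ with $n=k/|k|$, so they are determined by the fourth moments of $\sum_k w_k\delta_{k/|k|}$. Hence
$$\Big|\mathbf b\Big/\sum_kw_k-\mathbf b_*\Big|\le C\alpha\tag{2.4}$$
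with an absolute constant $C$.

**Proposition 2.2.** *Let $\eta=0$ and let Assumption 1 hold.*

(a) *The number $\Theta_{\mathbf b_*}(\mathbf s)$ equals the expression for $\Gamma$ in (1.6).*

(b) *There is an absolute constant $\alpha_*>0$ such that $\Lambda(\mathbf b)>0$ and $\Theta_{\mathbf b}(\mathbf s)>0$ whenever $q$ is cubic and $\alpha\le\alpha_*$.*

(c) *There is a finitely supported $q$ with $\alpha=0$ and $\Theta_{\mathbf b_*}(\mathbf s)<0$.*

Individual terms in (1.6) have either sign. Section 5 obtains positivity from a convexity argument on each orbit of the symmetry group of the cube.

### 2.4 Continuation in the viscosity

**Proposition 2.3.** *Consider System 2 in the original units, allowing any $\nu>-\eta/2$. For every initial velocity and every $x$, the exponents almost surely equal constants $\lambda_i(\nu)$. These are real analytic on $(-\eta/2,\infty)$.*

This is proved in Section 6. Deducing analyticity from a spectral gap is a classical approach for random matrix products; see [Pe].

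*Proof of Theorems 1.1–1.3.* Theorems 1.1 and 1.2 follow from Propositions 2.1 and 2.2, from (2.4), and from the value $\Lambda(\mathbf b_*)=1/5$ in Lemma 3.3, after multiplying the exponents by $\nu$.

For System 2, dominated convergence shows that $\mathbf b$ and $\mathbf s$ tend to their values at $\eta=0$ as $\nu\to\infty$. Propositions 2.1 and 2.2 thus give $\lambda_2(\nu)>0$ for all large $\nu$. By Proposition 2.3, the zeros of $\lambda_2$ in $[0,\infty)$ are finite in number. If $\lambda_2\ne0$, then $\lambda_1>0>\lambda_3$ because the sum is zero. ∎

### 2.5 Notation

We write $\|u\|_r^2=\sum_k|k|^{2r}|\hat u_k|^2$ and $\|u\|=\|u\|_0$, with inner products $\langle\cdot,\cdot\rangle_r$ and $\langle\cdot,\cdot\rangle$. The space $H_N$ is spanned by the modes $|k|\le N$, and $Q_N,B_N$ are the projections of $Q,B$ to it. The tensors $\mathbf b_N,\mathbf s_N$ are obtained by restricting all wave vectors in (2.2)–(2.3) to this ball. Finally, $\operatorname{sym}X=\frac12(X+X^\top)$.

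## 3. Diffusions on $SL_3(\mathbb R)$

**Lemma 3.1.** *Let $\mathcal K$ span $\mathbb R^3$. For each $y\in S^2$ and each sign, the vectors $(ek^\top)^\pm y$, with $k\in\mathcal K$ and $e\perp k$, span $\mathbb R^3/\mathbb Ry$.*

*Proof* (compare [BBPS, Section 5]). For the plus sign the vectors are $(k\cdot y)e$. Choose $k$ with $k\cdot y\ne0$; then $k^\perp$ is transverse to $y$. For the minus sign they are $-(e\cdot y)k$. Every $k$ not parallel to $y$ has some $e\perp k$ with $e\cdot y\ne0$, and these $k$ span the quotient. ∎

**Lemma 3.2.** *If $\mathbf b$ is elliptic, then $\Theta_{\mathbf b}$ vanishes on all symmetric $2$-tensors.*

*Proof.* Write $\mathbf b=\frac12\sum X_i^{\otimes2}$ and solve $dM=\sum X_iM\circ d\beta_i$ with independent Brownian motions $\beta_i$. Itô's formula for $f_\pm(M_t^\pm y)$ shows that the top exponent of $M^\pm_t$ is $\ell_\pm(\mathbf b)$. Reversing the time and the sign of the $\beta_i$ shows that $M_t^{-1}$ has the same law as $M_t$. Hence $\Theta_{\mathbf b}(\mathbf b)=0$.

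Apply this to $\mathbf b+\tau X^{\otimes2}$ with $\tau>0$, and denote the corresponding invariant measures by $\mu^\tau_\pm$. The functions $f_\pm^\tau$ and $f_\pm$ differ by a function on $S^2$. The two exponents are therefore
$$\int D_{\mathbf b+\tau X^{\otimes2}}f_\pm\,d\mu^\tau_\pm=\ell_\pm(\mathbf b)+\tau\int D_X^2f_\pm\,d\mu_\pm^\tau.$$
They are equal. Subtracting, dividing by $\tau$ and letting $\tau\to0$ gives $\Theta_{\mathbf b}(X^{\otimes2})=0$. Such squares span the symmetric $2$-tensors. ∎

**Lemma 3.3.** *We have $\Lambda(\mathbf b_*)=1/5$. Moreover $\Theta_{\mathbf b_*}$ vanishes on $\mathfrak g$, and*
$$\Theta_{\mathbf b_*}(X_1\odot X_2\odot X_3)=-\frac{24}{35}\operatorname{tr}(\operatorname{sym}X_1\operatorname{sym}X_2\operatorname{sym}X_3).$$

*Proof.* By rotation invariance, $\mu_\pm=\sigma$ and $f_\pm=\log|y|$. Put $\Phi(g)=\int\log|gy|\,d\sigma(y)$. Then $\ell_\pm(X^{\otimes n})$ is the $n$th derivative of $\Phi(e^{tX^\pm})$ at $t=0$.

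For $S$ symmetric and traceless, and $m_j=y\cdot S^jy$,
$$\log|e^Sy|=m_1+(m_2-m_1^2)+\tfrac23(m_3-3m_1m_2+2m_1^3)+O(|S|^4).$$
The $\sigma$-averages of $m_1,m_2,m_1^2$ are $0,\frac13\operatorname{tr}S^2,\frac2{15}\operatorname{tr}S^2$. Those of $m_3,m_1m_2,m_1^3$ are $\frac13,\frac2{15},\frac8{105}$ times $\operatorname{tr}S^3$. Thus
$$\Phi(e^S)=\tfrac15\operatorname{tr}S^2+\tfrac2{35}\operatorname{tr}S^3+O(|S|^4).$$

The polar decomposition of $e^{tX}$ is $O_te^{S_t}$ with $S_t=t\operatorname{sym}X+O(t^2)$. Its inverse transpose is $O_te^{-S_t}$. Consequently
$$\Phi(e^{tX^-})-\Phi(e^{tX})=-\tfrac4{35}t^3\operatorname{tr}(\operatorname{sym}X)^3+O(t^4).$$
Differentiation and polarization give both statements on $\Theta_{\mathbf b_*}$. Finally, $\ell_+(X^{\otimes2})=\frac25\operatorname{tr}(\operatorname{sym}X)^2$, and $\operatorname{tr}(\operatorname{sym}(en^\top))^2=\frac12$. This gives $\Lambda(\mathbf b_*)=\frac15$. ∎

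## 4. Expansion for weak solutions

In this section we prove Proposition 2.1. Constants $C$ are independent of large $N$, of large $\nu$ and of the solution. The symbol $o(1)$ refers to $N\to\infty$ at fixed $\nu$. The tensors $\mathbf b_N$ are bounded and dominate a fixed elliptic tensor. All elliptic estimates for $D_{\mathbf b_N}$ are therefore uniform.

### 4.1 A smooth companion process

We have $|\langle B(v,v),v\rangle_7|\le C\|v\|_7\|v\|_8^2$. Choose $c_0>0$ such that $\epsilon\|v\|_7\le c_0$ implies
$$\epsilon|\langle B(v,v),v\rangle_7|\le\tfrac12\|v\|_8^2,\qquad \epsilon\|v\|_{L^\infty}\le\tfrac14.$$
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,c_0/4]$ and to $0$ on $[c_0/2,\infty)$. With the Wiener process that drives $u$, solve in $H_N$
$$dv+(Av+\epsilon B_N(v,v))\,dt=\chi_tQ_N\,dW,\qquad \chi_t=\chi(\epsilon\|v_t\|_7),\qquad v_0=0.$$
Put $z=u-v$.

**Lemma 4.1.** *We have $\sup_t\mathbf E\|v_t\|_7^n\le C_n$ for every $n$, and $\mathbf P(\chi_t\ne1)\le C\epsilon^{10}$. Moreover,*
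$$\limsup_{T\to\infty}\frac1T\,\mathbf E\int_0^T\|z_t\|_1^2\,dt\le C\epsilon^{10}+o(1).$$

*Proof.* When $c_0/2<\epsilon\|v\|_7\le c_0$, the noise vanishes and $\|v\|_7$ decreases. Hence $\epsilon\|v_t\|_7\le c_0/2$ for all $t$, and
$$d\|v\|_7^2\le(C-\|v\|_7^2)\,dt+2\chi_t\langle v,Q_NdW\rangle_7.$$
Itô's formula for powers of $\|v\|_7^2$ gives the moment bounds. Markov's inequality then gives the bound on $\mathbf P(\chi_t\ne1)$.

Write $\|z\|^2=\|u\|^2-2\langle u,v\rangle+\|v\|^2$. For the first term use stationarity and (1.4). The other two involve finitely many modes, so Itô's formula applies to them. The result is
$$\begin{aligned}2\mathbf E\int_0^T\langle Az,z\rangle\,dt\le\mathbf E\|u_0\|^2+\mathbf E\int_0^T\Big[&2\epsilon\langle B(u,u),v\rangle+2\epsilon\langle B_N(v,v),u\rangle\\&+\operatorname{tr}(Q^2-Q_N^2)+(1-\chi_t)^2\operatorname{tr}Q_N^2\Big]dt.\end{aligned}$$
By antisymmetry,
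$$\langle B(u,u),v\rangle+\langle B(v,v),u\rangle=\langle B(z,z),v\rangle\le\|v\|_{L^\infty}\|z\|_1^2.$$
Since $\epsilon\|v\|_{L^\infty}\le\frac14$, this contribution is absorbed on the left. Replacing $B_N$ by $B$ costs at most $CN^{-6}\|v\|_7^2\|u\|$, whose mean is $o(1)$. The two trace terms contribute $o(1)+C\epsilon^{10}$ per unit time. ∎

### 4.2 Construction of the correctors

Let $F$ be a polynomial on $H_N$ with values in the tensors over $\mathfrak g$. Define
$$\mathcal L_0F=-F'(v)[Av]+\tfrac12\operatorname{tr}(Q_N^2F''(v)),\qquad \mathcal L_1=\mathcal S+\mathcal G+\mathcal B,$$
where
$$\mathcal SF=F'(v)[v(0)\cdot\nabla v],\qquad \mathcal GF=\nabla v(0)\otimes F,\qquad \mathcal BF=-F'(v)[B_N(v,v)].$$
Let $Z$ have the stationary Gaussian law of $\mathcal L_0$. Its Fourier covariance is $q_k^2P_k/(2a_k)$. Put
$$\Pi F=\mathbf EF(Z),\qquad R=\int_0^\infty(e^{t\mathcal L_0}-\Pi)\,dt,$$
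so that $\mathcal L_0R=\Pi-I$. Finally, set
$$F_0=1,\qquad F_{j+1}=R\mathcal L_1F_j,\qquad F^\epsilon=\sum_{j=0}^4\epsilon^jF_j,\qquad \mathbf r_N=\Pi\mathcal L_1F_3.$$

**Lemma 4.2.** *We have*
$$(\mathcal L_0+\epsilon\mathcal L_1)F^\epsilon=\epsilon^2\mathbf b_N+\epsilon^4\mathbf r_N+\epsilon^5\mathcal L_1F_4.$$
*For $j\le4$, the polynomials $F_j$ and $\mathcal L_1F_j$ and their derivatives, taken with respect to $\|\cdot\|_7$, are bounded by $C(1+\|v\|_7)^5$.*

*Proof.* The sum telescopes to $\sum_{j=1}^4\epsilon^j\Pi\mathcal L_1F_{j-1}+\epsilon^5\mathcal L_1F_4$. The polynomial $F_j$ has degree at most $j$ and parity $(-1)^j$, so the terms $j=1,3$ vanish.

Next, $F_1=\nabla A^{-1}v(0)$. Homogeneity of $Z$ gives $\mathbf EB_N(Z,Z)=0$, and the identity $P_kk=0$ gives $\mathbf E[Z(0)\cdot\nabla Z]=0$. Thus $\Pi\mathcal L_1F_1=\Pi\mathcal GF_1=\mathbf b_N$.

For the bounds, let $|F|_n=\sup\{|F(v)|:\|v\|_n\le1\}$. For polynomials of degree at most five, this controls every homogeneous part and its polarization, with absolute constants. Since $H^n$ is an algebra for $n\ge2$, we have $|\mathcal L_1F|_{n+1}\le C|F|_n$ for $2\le n\le6$.

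Also, $e^{t\mathcal L_0}F(v)=\mathbf EF(e^{-tA}v+Z_t)$, where $Z_t$ is the Ornstein–Uhlenbeck process started at zero. Taking $Z$ independent of $Z_t$, we have $\Pi F=\mathbf EF(e^{-tA}Z+Z_t)$. Since $a_k\ge1$ and these Gaussian variables have uniformly bounded moments in $H^7$, it follows that $|RF|_n\le C|F|_n$ for $n\le7$. Induction gives $|F_j|_{j+2}+|\mathcal L_1F_j|_{j+3}\le C$. ∎

**Lemma 4.3.** *With $\ell_\pm$ formed from $\mathbf b_N$,*
$$\mathbf E\big|\lambda_\pm-\epsilon^2\Lambda(\mathbf b_N)-\epsilon^4\ell_\pm(\mathbf r_N)\big|\le C\epsilon^5+o(1).$$

*Proof.* Fix a sign. Solve $D_{\mathbf b_N}\psi=\ell_\pm(\mathbf r_N)-D_{\mathbf r_N}f_\pm$ on $S^2$, and put $f=f_\pm+\epsilon^2\psi$. Lemma 3.2 gives $\ell_-(\mathbf b_N)=\Lambda(\mathbf b_N)$. Hence, for either sign,
$$(\epsilon^2D_{\mathbf b_N}+\epsilon^4D_{\mathbf r_N})f=\epsilon^2\Lambda(\mathbf b_N)+\epsilon^4\ell_\pm(\mathbf r_N)+O(\epsilon^6).\tag{4.1}$$

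For a unit vector $y$, set
$$y_t=M_t^\pm y,\qquad V_t=v_t(\cdot+x_t),\qquad Y_t=D_{F^\epsilon(V_t)}f(y_t).$$
The paths $x_t$ and $y_t$ are absolutely continuous, with
$$\dot x_t=\epsilon\big(V_t(0)+z_t(x_t)\big),\qquad \dot y_t=\epsilon\big(\nabla V_t(0)+\nabla z_t(x_t)\big)^\pm y_t.$$
Translations are orthogonal on $H_N$ and commute with $A,Q,B_N$. Itô's formula and Lemma 4.2 therefore give
$$dY_t=\big[(\epsilon^2D_{\mathbf b_N}+\epsilon^4D_{\mathbf r_N})f(y_t)+\mathcal E_t\big]dt+d\mathcal N_t.$$
Here $\mathcal N$ is a martingale with $\mathbf E\mathcal N_T^2\le CT$, and
$$|\mathcal E_t|\le C(1+\|v_t\|_7)^5\big(\epsilon^5+\mathbf 1_{\{\chi_t\ne1\}}+|z_t(x_t)|+|\nabla z_t(x_t)|\big).$$
The unbounded term $\log|y|$ causes no difficulty: it appears undifferentiated only with the constant coefficient $F_0$.

Conditionally on $(u,W)$, the point $x_t$ is uniform. Hence $\mathbf E(|z_t(x_t)|^2+|\nabla z_t(x_t)|^2)\le2\mathbf E\|z_t\|_1^2$. By Cauchy–Schwarz and Lemma 4.1, the long-time average of $\mathbf E|\mathcal E_t|$ is at most $C\epsilon^5+o(1)$. Also, $\mathbf E\big|Y_T-\log|y_T|\big|\le C$.

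Integrate, divide by $T$ and use (4.1). This gives the asserted estimate for $T^{-1}\log|M_T^\pm y|$ in the limit $T\to\infty$. Taking the maximum over three basis vectors $y$ gives it for $\lambda_\pm$. ∎

### 4.3 Removing the reversible part

Let $\mathbf r_N^0$ be defined as $\mathbf r_N$, with $\mathcal B$ omitted from $\mathcal L_1$.

**Lemma 4.4.** *We have $\Theta_{\mathbf b_N}(\mathbf r_N^0)=0$.*

*Proof.* Freeze $A$ and $N$. Repeat the proof of Lemma 4.3 with $B$ omitted, with $\chi_t=1$, and with $u=v$ equal to the stationary Ornstein–Uhlenbeck process in $H_N$. Now $z=0$, so for all small $\epsilon$,
$$\mathbf E(\lambda_--\lambda_+)=\epsilon^4\Theta_{\mathbf b_N}(\mathbf r_N^0)+O(\epsilon^5).$$
The process $(-u_{T-t})_{0\le t\le T}$ has the same law as $(u_t)_{0\le t\le T}$, and its time-$T$ flow is $(\phi^T)^{-1}$. By volume preservation, $\mathbf E\log|M_T|=\mathbf E\log|M_T^{-1}|$. The left side above is therefore zero. Let $\epsilon\to0$. ∎

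**Lemma 4.5.** *The tensor $\mathbf r_N-\mathbf r_N^0$ has terms only in degrees one to three. The symmetrization of its term of degree three is $\mathbf s_N$.*

*Proof.* Expand $\mathbf r_N=\Pi\mathcal L_1R\mathcal L_1R\mathcal L_1R\mathcal G1$. Only $\mathcal G$ raises the tensor degree, and each term of $\mathbf r_N-\mathbf r_N^0$ contains a $\mathcal B$. This proves the first claim. It also shows that the terms of degree three contain exactly one $\mathcal B$ and three $\mathcal G$'s.

Pair these terms with $\xi^{\otimes3}$, where $\xi\in\mathfrak g^*$. Then $\mathcal G$ becomes multiplication by $l(v)=\xi(\nabla v(0))$. Put $h_0=1$ and $h_{j+1}=R(lh_j)$. Reversibility of the Ornstein–Uhlenbeck process gives $\Pi(F\,RG)=\Pi(G\,RF)$, so the pairing equals
$$\Pi\big[\mathcal Bh_3+h_1\mathcal Bh_2+h_2\mathcal Bh_1\big].\tag{4.2}$$

Let $m=l\circ A^{-1}$, so that $\mathcal L_0m=-l$. Computing $\mathcal L_0m^2$ and $\mathcal L_0m^3$ shows that
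$$h_1=m,\qquad h_2=\tfrac12m^2+\text{constant},\qquad h_3=\tfrac16m^3+\text{linear}.$$
Since $\mathbf EB_N(Z,Z)=0$, the lower-order terms do not contribute to (4.2). By Wick's formula, (4.2) equals
$$2\Pi[m^2\mathcal Bm]=-4m(B_N(g,g)),\qquad g=\mathbf E[m(Z)Z].$$
In Fourier variables,
$$m(v)=\sum_k\frac{i}{a_k}\xi(\hat v_kk^\top),\qquad \hat g_p=-\frac i2c_p\sum_{e\perp p}\xi(ep^\top)e,$$
$$\widehat{B_N(g,g)}_k=iP_k\sum_{p+p'=k}(\hat g_p\cdot k)\hat g_{p'}\qquad(0<|k|\le N).$$
Substitution gives $-4m(B_N(g,g))=\xi^{\otimes3}(\mathbf s_N)$. ∎

*Proof of Proposition 2.1.* We have $[D_X,D_Y]=-D_{[X,Y]}$ for both signs. Reordering factors, we may therefore replace $\mathbf r_N-\mathbf r_N^0$ by
$$\mathbf s_N+\mathbf t_{2,N}+\mathbf t_{1,N}$$
without changing either differential operator. Here $\mathbf t_{2,N}$ is a symmetric $2$-tensor and $\mathbf t_{1,N}\in\mathfrak g$. The reordering is linear and commutes with conjugation. In particular, $\mathbf t_{1,N}$ is bounded in $N$.

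Lemmas 3.2 and 4.4 give
$$\Theta_{\mathbf b_N}(\mathbf r_N)=\Theta_{\mathbf b_N}(\mathbf s_N)+\Theta_{\mathbf b_N}(\mathbf t_{1,N}).$$
If $q$ is cubic, the construction commutes with signed permutation matrices. Then $\mathbf t_{1,N}$ commutes with all of them, and it is zero because it is traceless. If instead $\eta=\alpha=0$, then $\mathbf b_N$ converges to a multiple of $\mathbf b_*$, and the last term tends to zero by Lemma 3.3.

In both cases $\Theta_{\mathbf b_N}(\mathbf r_N)\to\Theta_{\mathbf b}(\mathbf s)$. Let $N\to\infty$ in Lemma 4.3, using $\lambda_1=\lambda_+$ and $\lambda_2=\lambda_--\lambda_+$. ∎

## 5. The sign of the leading coefficient

We now prove Proposition 2.2. Throughout, $a_k=|k|^2$ and $w_k=c_k|k|^2$. Write $\Sigma=|p|^2+|p'|^2$.

### 5.1 Evaluation of a triad: proof of (a)

Parallel pairs $p,p'$ do not contribute to (2.3), since $e\cdot k=0$. Otherwise let $n$ be the unit normal to their plane. Choose the bases of $p^\perp$ and $p'^\perp$ to consist of $n$ and a vector in the plane. Only the in-plane choice of $e$ contributes, and for it
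$$e\cdot k=e\cdot p',\qquad (e\cdot k)^2=|p'|^2\sin^2\theta.$$

If $e'$ also lies in the plane, the three matrices in the trace of Lemma 3.3 are symmetric traceless $2\times2$ matrices. Their product has trace zero. If $e'=n$, then
$$\operatorname{tr}\big(\operatorname{sym}(ep^\top)\operatorname{sym}(np'^\top)\operatorname{sym}(nk^\top)\big)=\tfrac18(e\cdot k)\,p\cdot(p'+k)=\tfrac18(e\cdot k)(|k|^2-|p'|^2).$$
Hence, symmetrizing in $p$ and $p'$,
$$\Theta_{\mathbf b_*}(\mathbf s)=\frac3{70}\sum_{p\nparallel p'}c_pc_{p'}\sin^2\theta\left(\Sigma-\frac{|p|^4+|p'|^4}{|p+p'|^2}\right).$$

Average the summand over $p'\mapsto-p'$. Since
$$|p+p'|^2|p-p'|^2=\Sigma^2-4|p|^2|p'|^2\cos^2\theta,$$
the bracket becomes
$$\frac{2\Sigma\,|p|^2|p'|^2(1-2\cos^2\theta)}{|p+p'|^2|p-p'|^2}.$$
This gives the formula for $\Gamma$ in (1.6). ∎

### 5.2 Convexity: proof of (b)

Put $r=4|p|^2|p'|^2/\Sigma^2\in(0,1]$. For nonparallel pairs,
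$$K(p,p')=\frac{g_r(\cos^2\theta)}{\Sigma},\qquad g_r(t)=\frac{(1-t)(1-2t)}{1-rt},\tag{5.1}$$
where $g_1(t)=1-2t$. For parallel pairs, $K=0\ge g_r(1)/\Sigma$.

The function $g_r$ is the sum of an affine function and
$$\frac{(1-1/r)(1-2/r)}{1-rt}.$$
The numerator is nonnegative, so $g_r$ is convex on $[0,1]$. As $p'$ ranges over its images under signed permutations, $r$ and $w_{p'}$ stay fixed, and $\cos^2\theta$ has mean $1/3$. Since $g_r(1/3)\ge2/9$, Jensen's inequality gives
$$\Theta_{\mathbf b_*}(\mathbf s)\ge\frac2{105}\,\Xi,\qquad \Xi=\sum_{p,p'}\frac{w_pw_{p'}}{|p|^2+|p'|^2}.\tag{5.2}$$

To pass from $\mathbf b_*$ to $\mathbf b$, we show that $|\mathbf s|\le C\Xi$ with an absolute constant. For fixed unit vectors $e,e'$, let
$$U(k)=|k|^{-2}(e\cdot k)P_ke'k^\top,\qquad U(0)=0.$$
This function is even, bounded and $0$-homogeneous, and it is smooth away from zero, uniformly in $e,e'$. Hence
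$$|U(p'+p)-U(p'-p)|\le C\,\frac{\min(|p|,|p'|)}{\max(|p|,|p'|)}.$$
Indeed, this follows from the mean value theorem and evenness when the ratio is at most $1/2$, and from boundedness otherwise.

In (2.3), pair the terms $p$ and $-p$, using the same vectors $e$. The factor $ep^\top$ changes sign, so the difference above appears. Therefore
$$|\mathbf s|\le C\sum_{p,p'}c_pc_{p'}\min(|p|,|p'|)^2\le C\Xi.$$

By (2.4) and continuity, $\Theta_{\mathbf b}-\Theta_{\mathbf b_*}$ is arbitrarily small on $3$-tensors once $\alpha$ is below a small absolute constant. Then (5.2) gives $\Theta_{\mathbf b}(\mathbf s)\ge\Xi/100>0$. For the same reason, $\Lambda(\mathbf b)/\sum w_k$ is close to $1/5$. ∎

### 5.3 A negative exponent: proof of (c)

For cubic weights, $\alpha=0$ holds exactly when the weighted mean of $\sum_ik_i^4/|k|^4$ is $3/5$. This is because the invariant quartic forms are spanned by $|y|^4$ and $\sum y_i^4$.

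Give weight $5$ to the $24$ signed permutations of $(2,1,0)$, and weight $8$ to the $12$ signed permutations of $(1,1,0)$. The mean is
$$\frac{120\cdot\frac{17}{25}+96\cdot\frac12}{216}=\frac35,$$
so $\alpha=0$.

Now leave $\pm(2,1,0)$ and $\pm(1,2,0)$ in place. Move every other vector $k$ to $Lk$, where $L$ is a large integer, keeping its weight. This does not change $\alpha$. Since $|g_r|\le1$, (5.1) shows that the pairs containing a moved vector contribute $O(L^{-2})$ to (1.6). The remaining nonparallel pairs have $\cos^2\theta=16/25$ and $K=-7/250$. Thus $\Gamma<0$ for large $L$. ∎

## 6. Ergodicity and analytic dependence on the viscosity

We prove Proposition 2.3, returning to the units of (1.3). Fix $\nu>-\eta/2$, so that $\langle A_\nu u,u\rangle\ge\frac\eta2\|u\|_\gamma^2$. Constants may now depend on $\nu$.

For $\gamma\ge5/4$ the equation is well known to be globally well posed in $H$. Its solution is a measurable function of $(u_0,W)$ and lies in $C_tH\cap L^2_tH^\gamma$. Our lower bound on $\gamma$ makes the particle flow classical.

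Fix a sign. The process $\zeta_t=(u_t,x_t,y_t)$, with $y_t=M_t^\pm y/|M_t^\pm y|$, is Markov on $H\times\mathcal M$, where $\mathcal M=\mathbb T^3\times S^2$. Let $\mathcal P_\nu$ be its transition operator at time two.

### 6.1 Moment bounds and Harris' theorem

The energy identity gives
$$d\|u\|^2\le(\operatorname{tr}Q^2-\eta\|u\|_\gamma^2)\,dt+2\langle u,QdW\rangle.$$
Put $\kappa_0=\eta/(4\|Q\|^2)$ and $\mathcal I=\int_0^2\|u_t\|_\gamma^2\,dt$. We use half of the dissipation to compensate the quadratic variation in the exponential supermartingale, as in [HM]. For $0<\kappa\le\kappa_0$, this gives
$$\mathbf Ee^{\kappa\|u_t\|^2}\le C\exp\big(\kappa e^{-\eta t/2}\|u_0\|^2\big),\qquad \mathbf Ee^{\kappa\eta\mathcal I/2}\le Ce^{\kappa\|u_0\|^2}.\tag{6.1}$$
In particular, $V=\exp(\kappa_0\|u\|^2/2)$ satisfies $\mathcal P_\nu V\le\frac12V+C$. Let $L_V^\infty$ be the space of complex measurable functions with norm $\sup|f|/V$.

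We use the following form of Harris' theorem [HMS, Theorem 1.5]. Suppose that a Markov operator $\mathcal P$ satisfies this drift inequality. Suppose also that for every sublevel set of $V$ there is $b>0$ such that
$$|\mathcal P(\zeta,E)-\mathcal P(\zeta',E)|\le1-b\tag{6.2}$$
for all Borel $E$ and all $\zeta,\zeta'$ in that set. Then $\mathcal P$ has a unique invariant probability measure $\pi$, and $\mathcal P^n$ converges exponentially to $f\mapsto\pi(f)$ in operator norm on $L_V^\infty$.

### 6.2 Controllability and overlap

**Lemma 6.1.** *The operator $\mathcal P_\nu$ satisfies (6.2).*

*Proof.* We first construct controls on $\mathcal M$, and then realize them at bounded entropy cost.

*Step 1.* A velocity field $h$ induces on $\mathcal M$ the vector field
$$\mathcal V_h(x,y)=\big(h(x),\,(I-yy^\top)(\nabla h(x))^\pm y\big).$$
For $h\in H_1$, the span of the modes $|k|=1$, these fields span every tangent space. Indeed, at a point over $x_0$, the fields $e\cos(k\cdot(x-x_0))$ give all translations. The fields $e\sin(k\cdot(x-x_0))$ give all directions in $S^2$, by Lemma 3.1. Thus every smooth path in $\mathcal M$ is the trajectory of a smooth $H_1$-valued control.

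Fix $\omega_*\in\mathcal M$, and fix $\beta\in C_c^\infty(3/2,2)$ with integral one. For each $\omega\in\mathcal M$, choose $b_\omega\in C_c^\infty((1,3/2);H_1)$ that carries $\omega$ to $\omega_*$. Over the time interval $[1,2]$, the field $b_\omega+\beta h$ then carries $\omega$ to $\exp(\mathcal V_h)\omega_*$. This is a submersion in $h\in H_1$ at $h=0$.

The endpoint map changes little, in the $C^1$ topology in $h$, if the starting point is perturbed or a field small in $L^1([1,2];C^2)$ is added. The implicit function theorem and compactness therefore give the following. There are a finite Borel partition $(\mathcal M_j)$ of $\mathcal M$, controls $b_j$, a neighborhood $O$ of $\omega_*$, and $c,\varrho>0$ with this property. If the starting point lies in $\mathcal M_j$, if $\|Z\|_{L^1([1,2];C^2)}\le\varrho$, and if $h$ is uniform in the unit ball of $H_1$, then the endpoint under $Z+b_j+\beta h$ has law at least $c\operatorname{Leb}|_O$.

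*Step 2.* Let $\zeta=(u_0,x,y)$ range over a sublevel set of $V$. Let $Z_t=\int_0^te^{-(t-t')A_\nu}Q\,dW_{t'}$, and take $h$ as above, independent of $W$. Choose a smooth function $\vartheta$ equal to one near zero and vanishing for $t\ge1$. Define
$$\tilde u_t=Z_t+\vartheta(t)e^{-tA_\nu}u_0+b_J(t)+\beta(t)h.$$
Here $J$ is the index of the cell occupied at time one by the point of $\mathcal M$ that $\tilde u$ transports from $(x,y)$.

Write $\tilde\zeta_t$ for the resulting process on $H\times\mathcal M$. We have $\tilde u_2=Z_2$. Conditioning on $Z$ and applying Step 1 shows that the law of $\tilde\zeta_2$ dominates
$$\mathsf m=c\,\mathbf P\big(\|Z\|_{L^1([1,2];C^2)}\le\varrho,\ Z_2\in\cdot\,\big)\otimes\operatorname{Leb}|_O.$$
This measure does not depend on $\zeta$. Its total mass $|\mathsf m|$ is positive, because a centered Gaussian measure on a separable Banach space charges every ball about zero.

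*Step 3.* The process $\tilde u$ solves (1.3) with $dW$ replaced by $dW+g\,dt$, where
$$Qg=B(\tilde u,\tilde u)+\vartheta'e^{-tA_\nu}u_0+(\partial_t+A_\nu)(b_J+\beta h).$$
The drift $g$ is adapted once $h$ is included in the initial $\sigma$-algebra. The product estimate, interpolation and $\gamma\ge s+3$ give
$$\|Q^{-1}B(\tilde u,\tilde u)\|\le C\|\tilde u\|_2\|\tilde u\|_{s+1}\le C\|\tilde u\|\,\|\tilde u\|_\gamma.$$
Linear parabolic estimates and Gaussian moment bounds now yield $\frac12\mathbf E\int_0^2\|g\|^2dt\le C_1$, uniformly on the sublevel set.

For any adapted drift, the relative entropy of the law of $W+\int g\,dt$ with respect to Wiener measure is at most $\frac12\mathbf E\int\|g\|^2dt$; see [Le]. Hence the law of $\tilde\zeta_2$ has relative entropy at most $C_1$ with respect to $\mathcal P_\nu(\zeta,\cdot)$. It follows that, for every Borel $E$,
$$\mathsf m(E)\log\frac1{\mathcal P_\nu(\zeta,E)}\le C_1+\log2.$$
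Either $E$ or its complement has $\mathsf m$-measure at least $|\mathsf m|/2$. That set has probability at least $b=\exp(-2(C_1+\log2)/|\mathsf m|)$ from every $\zeta$ in the sublevel set. This proves (6.2). ∎

### 6.3 Proof of Proposition 2.3

Let $\pi_\nu$ be the invariant measure given by Harris' theorem. Put
$$G=\log|M_2^\pm y|,\qquad G_\nu(\zeta)=\mathbf E_\zeta G.$$
Since $|G|\le C\mathcal I^{1/2}$, we have $G_\nu\in L_V^\infty$.

The quantity $\log|M_{2n}^\pm y|$ is a sum of $n$ time shifts of $G$. The ergodic theorem therefore gives growth rate $\frac12\pi_\nu(G_\nu)$ when the initial law is $\pi_\nu$. The rate is unaffected by finitely many terms, and the law of $\zeta_{2n}$ converges to $\pi_\nu$ in total variation. So the same rate holds almost surely from every initial state. Intermediate times are controlled by (6.1) and Borel–Cantelli. Applying this to three basis vectors $y$ gives
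$$\lambda_\pm(\nu)=\tfrac12\pi_\nu(G_\nu).\tag{6.3}$$

To vary the viscosity, consider the martingale $\mathcal N_t=\int_0^t\langle Q^{-1}\Delta u,dW\rangle$. Since $\gamma\ge s+2$, we have $\langle\mathcal N\rangle_2\le C\mathcal I$. For complex $\delta$, put
$$\mathcal D_\delta=\exp\big(\delta\mathcal N_2-\tfrac12\delta^2\langle\mathcal N\rangle_2\big).$$
For small real $\delta$, Novikov's condition holds by (6.1). Girsanov's theorem and uniqueness of solutions give
$$\mathcal P_{\nu+\delta}f(\zeta)=\mathbf E_\zeta[f(\zeta_2)\mathcal D_\delta],\qquad G_{\nu+\delta}(\zeta)=\mathbf E_\zeta[G\,\mathcal D_\delta].\tag{6.4}$$

For small complex $\delta$, Cauchy–Schwarz with the exponential supermartingale and (6.1) give
$$\mathbf E_\zeta|\mathcal D_\delta|^2\le\big(\mathbf E_\zeta e^{C|\delta|^2\mathcal I}\big)^{1/2}\le Ce^{C|\delta|^2\|u_0\|^2}.$$
Moreover, $(\mathbf E_\zeta V(\zeta_2)^2)^{1/2}\le CV(\zeta)^{e^{-\eta}}$. Hence, uniformly in a small complex disc,
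$$\mathbf E_\zeta\big[(V(\zeta_2)+|G|)\,|\mathcal D_\delta|\big]\le CV(\zeta).$$
The right sides of (6.4) are thus holomorphic in $\delta$ for each $f$ and $\zeta$, and satisfy uniform weighted bounds. By Cauchy's estimates they define an analytic family of operators on $L_V^\infty$ and an analytic family of elements of $L_V^\infty$.

By Harris' theorem, $1$ is a simple isolated eigenvalue of $\mathcal P_\nu$. Its Riesz projection therefore extends analytically in $\delta$ and keeps rank one. For real $\delta$ this projection is $f\mapsto\pi_{\nu+\delta}(f)$. It follows from (6.3) that $\lambda_+$ and $\lambda_-$ are analytic near $\nu$. So are $\lambda_1=\lambda_+$, $\lambda_3=-\lambda_-$ and $\lambda_2=\lambda_--\lambda_+$. ∎
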